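\documentclass{amsart}
\usepackage{amssymb,mathtools}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PSL}{\mathrm{PSL}}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\lk}{lk}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Error term on Veech wind-tree models]{The error term on Veech wind-tree
models via a positive harmonic function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Billiards, Veech surfaces, Periodic orbits, Counting problem,
Period map}

\begin{abstract}
Pardo proved that the number of families of periodic trajectories of length at
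most $L$ in a Veech wind-tree billiard is $cL^2$ up to a power-saving error.
We give a short proof. The trajectories which escape the classical lattice
count are bounded by Green's formula, starting from the imaginary part of the
modulus of a quotient torus. No Lyapunov exponents, amenability criteria or
infinitely generated Fuchsian groups are needed. For square obstacles of side
$1/2$, the proof gives the error term $O(L^{31/16})$, which improves on
Pardo's estimate.
\end{abstract}

\maketitle

\section{Introduction}

A periodic wind-tree model is a billiard in the complement $\Pi$ of the
$\Z^2$-translates of a polygonal obstacle. Rectangular obstacles were
considered by J.~Hardy and J.~Weber~\cite{HaW}, after a model of P.~and
T.~Ehrenfest. For these, the diffusion rate was found by V.~Delecroix,
P.~Hubert and S.~Leli\`evre~\cite{DHL}, and recurrence was established by
A.~Avila and P.~Hubert~\cite{AH}. As in V.~Delecroix and A.~Zorich~\cite{DZ},
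we allow any obstacle with horizontal and vertical sides which is symmetric
about both coordinate axes and whose translates are disjoint.

Unfolding $\Pi/\Z^2$ produces a compact translation surface $X$, and $\Pi$ is
called a \emph{Veech wind-tree billiard} when $X$ is a Veech surface. Closed
geodesics on Veech surfaces were counted, with an error term, by
W.~Veech~\cite{Ve1,Ve2}. The difficulty in the wind-tree model is that only
some of these geodesics close up in the plane.

\subsection{The asymptotic formula}
Let $N(\Pi,L)$ count the families of periodic trajectories of length at most
$L$, modulo $\Z^2$ (see \S\ref{sect:wtm}). A.~Pardo obtained its asymptotics
in~\cite{Pa1} and made them effective in~\cite{Pa2}. Our purpose is to give a
simpler proof of the main theorem of the latter paper.

\begin{theo}[Pardo]\label{theo:main}
For every Veech wind-tree billiard $\Pi$ there are $c(\Pi)>0$ and
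$\delta(\Pi)\in(1/2,1)$ such that, as $L\to\infty$,
\[N(\Pi,L)=c(\Pi)L^2+O(L^{2\delta(\Pi)})+O(L^{4/3}).\]
\end{theo}

\subsection{An explicit exponent}
For square obstacles of side $1/2$, Pardo showed that $\delta<0.9885$. He used
an inequality of T.~Roblin and S.~Tapie~\cite{RT} and two appendices ending in
numerical optimizations. Our proof comes with a formula for $\delta$, which
can be evaluated by hand.

\begin{theo}\label{theo:example}
If the obstacles are squares of side $1/2$, then Theorem~\ref{theo:main} holds
with $\delta(\Pi)=31/32=0.96875$.
\end{theo}

\subsection{Strategy of the proof}
We keep the division of cylinders into \emph{good} and \emph{bad} ones
from~\cite{AH,Pa1}, and its description by means of two quotient tori of
$X$ from~\cite{Pa1} (see also~\cite{DZ}). As in~\cite{Pa2}, good cylinders are
counted by the classical theorem on lattice orbits in the plane. The substance
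of Theorem~\ref{theo:main} is a power saving for bad cylinders.

In~\cite{Pa2}, this is reduced by a theorem of T.~Roblin~\cite{Ro} to bounding
the critical exponent of an infinitely generated group $\Gamma_{bad}$. That
bound takes two applications of R.~Brooks' theorem on amenable
covers~\cite{Br}. Their hypotheses are checked using a theorem of W.~P.~Hooper
and B.~Weiss~\cite{HoW}, the positivity of a Lyapunov exponent, and strong
irreducibility.

We replace this whole chain by three steps. Let $\tau(z)$ be the modulus of a
quotient torus as $z$ varies in the Teichm\"uller disc $\HH$ of $X$, and let
$u=\Im\tau$, a positive harmonic function.
\begin{enumerate}
\item By the length--area inequality, each bad cylinder of length at most $L$
keeps $u$ bounded below on a unit disc within distance $2\log L+O(1)$ of the
base point.
\item Multiplying $u^{1/4}$ by a suitable function on the Teichm\"uller curve
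gives a positive $\psi$ with $\Delta\psi\le-\lambda\psi$, where $\lambda>0$.
\item By Green's formula, the integral of $\psi$ over the ball of radius $r$
is $O(e^{(1-\lambda)r})$. So there are only $O(L^{2-2\lambda})$ such discs.
\end{enumerate}
The relation between positive supersolutions and orbit growth is classical;
see D.~Sullivan~\cite{Su}. The use of $\Delta\log u$ is modelled on the
variational formulas of M.~Kontsevich~\cite{Ko} and G.~Forni~\cite{Fo}, and
the constant $\kappa$ below is in fact a Lyapunov exponent (see~\cite{Ka}). We
use none of these results.

The assertion $c(\Pi)>0$ also requires that a good cylinder exists, a point
left implicit in~\cite{Pa2}. It is known for rectangular obstacles
(see~\cite{AH,Pa3}), but the analogous constant vanishes for some periodic
surfaces~\cite{AP}. We therefore include a proof for all obstacles. It is a
topological version of intersection computations on Teichm\"uller curves, such
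as those of D.~Chen and M.~M\"oller~\cite{CM}.

\subsection{Structure of the paper}
Definitions and classical facts are collected in \S\ref{sect:background}. The
three steps above occupy \S\ref{sect:count}. Theorem~\ref{theo:main} is
deduced in \S\ref{sect:vwtb}, and Theorem~\ref{theo:example} in
\S\ref{sect:example}.

\section{Background}\label{sect:background}

\subsection{Veech surfaces}\label{sect:veech}
Let $X$ be a compact translation surface of genus at least two, and $\Aff(X)$
its group of orientation-preserving affine homeomorphisms. The derivative
$\Aff(X)\to\PSL(2,\R)$ has finite kernel and discrete image. We assume that
$X$ is a \emph{Veech surface}, meaning that the image is a lattice.

Let $G$ be a subgroup of the kernel. We call a finite index subgroup
$\A\subset\Aff(X)$ \emph{adapted to $G$} if it commutes with $G$ and its image
$\Gamma\subset\PSL(2,\R)$ is torsion-free. Such groups exist, because the
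centralizer of a finite normal subgroup has finite index and lattices are
virtually torsion-free. The group $\A$ acts on $\HH$ through $\Gamma$, and we
put $Y=\Gamma\backslash\HH$.

Cylinders are always maximal. The \emph{length} $\ell(C)$ of a cylinder is that
of its core curve $\gamma_C$. By~\cite{Ve1}, the directions of cylinders are
exactly the directions fixed by parabolic elements of $\Gamma$, and in each of
them $X$ decomposes into finitely many cylinders. Consequently there are
finitely many $\A$-orbits of cylinders, and each cylinder is preserved by an
element of $\A$ with parabolic derivative.

\subsection{Hyperbolic surfaces}
Gradients, distances, areas and $\Delta=\operatorname{div}\nabla$ refer to the
metric of curvature $-1$. The surface $Y$ is non-compact and has finite area.
The spectrum of $-\Delta$ on $Y$ below $1/4$ consists of finitely many
eigenvalues (see~\cite{Iw}). Let $\eta$ be the least positive one, or
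$\eta=1/4$ if there is none. If $f\in C_c^\infty(Y)$ has mean $\bar f$, then
\begin{equation}\label{eq:poincare}
\int_Y|\nabla f|^2\ge\eta\int_Y(f-\bar f)^2.
\end{equation}

The following is the classical lattice count; see \cite[Theorem~4]{Go} and
\cite[Remark~1.12]{Ve2}, or the exposition in~\cite{BNRW}.

\begin{theo}\label{theo:lattice}
Let $w\in(\R^2\setminus\{0\})/\pm1$ be fixed by a parabolic element of
$\Gamma$. The number of vectors in $\Gamma w$ of norm at most $L$ is
\[cL^2+\sum_j c_jL^{2s_j}+O(L^{4/3}),\]
where $c>0$, the sum is finite, $s_j\in(1/2,1)$, and each $s_j(1-s_j)$ is an
eigenvalue of $-\Delta$ on $Y$.
\end{theo}

Since $1-s_j\ge\eta$ and $\eta\le1/4$, this number is $cL^2+O(L^{2-2\eta})$.

We also use the standard criterion for the existence of a positive solution
\cite[Theorem~1]{FS}. It is proved by solving Dirichlet problems on an
exhaustion and applying Harnack's inequality.

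\begin{theo}\label{theo:positive}
Let $q$ be a smooth function on a complete connected non-compact Riemannian
manifold. If $\int(|\nabla f|^2+qf^2)\ge0$ for all smooth compactly supported
$f$, then $\Delta\chi=q\chi$ has a smooth solution $\chi>0$.
\end{theo}

\subsection{The wind-tree surface and its quotients}\label{sect:wtm}
The obstacle is a polygonal disc in $(-1/2,1/2)^2$. Denote by $(\pm a,0)$ and
$(0,\pm b)$ the points where its boundary meets the axes, and let
$Q=\Pi/\Z^2$. The surface $X$ consists of the points
$(x,y,\epsilon_1,\epsilon_2)\in Q\times\{\pm1\}^2$, where the two values of
$\epsilon_1$ are identified along the vertical sides of the obstacle, and those
of $\epsilon_2$ along the horizontal sides. Up to translation, its flat
coordinates are $(s,t)=(\epsilon_1x,\epsilon_2y)$.

For a closed curve $\gamma$ in $X$, let $h(\gamma)$ and $v(\gamma)$ be the
degrees along $\gamma$ of the maps $x,y\colon X\to\R/\Z$. They give the
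displacement of the corresponding path in $\Pi$. As in~\cite{Pa2}, $N(\Pi,L)$
is the number of cylinders $C$ in $X$ with $\ell(C)\le L$ and
$h(\gamma_C)=v(\gamma_C)=0$.

Let $\sigma_1$ change the signs of $x$ and $\epsilon_1$, let $\sigma_2$ change
those of $y$ and $\epsilon_2$, and let $\iota$ change those of $\epsilon_1$
and $\epsilon_2$. These are commuting affine involutions of $X$ with derivative
$\pm\mathrm{id}$. Set
\[G=\langle\sigma_1,\sigma_2,\iota\rangle,\qquad
T_h=X/\langle\sigma_2,\iota\rangle,\qquad
T_v=X/\langle\sigma_1,\iota\rangle,\qquad W=X/G.\]
The surface $T_h$ is the double of the annulus $Q\cap\{0\le y\le1/2\}$, hence
a torus. The map $x$ descends to it, so $h$ factors through a non-zero
homomorphism $H_1(T_h,\Z)\to\Z$. The same holds for $T_v$ and $v$.

The surface $W$ is the double of the polygon $\Pi\cap[0,1/2]^2$, hence a
sphere. Among its cone points of angle $\pi$ are
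\[p_1=(a,0),\quad p_2=(\tfrac12,0),\quad p_3=(\tfrac12,\tfrac12),\quad
p_4=(0,\tfrac12),\quad p_5=(0,b).\]
The double cover $T_v\to W$ is branched over $p_1,\dots,p_4$, and $T_h\to W$
over $p_2,\dots,p_5$.

\section{Counting cylinders by their class in a quotient torus}
\label{sect:count}

In this section $X$ is a Veech surface, $H$ is a group of affine maps with
derivative $\pm\mathrm{id}$ such that $T=X/H$ is a torus, and $\A$ is adapted
to $H$. Fix a primitive class $\alpha\in H_1(T,\Z)$. Let $\B$ be the set of
cylinders in $X$ whose core curve projects to a \emph{non-zero} multiple of
$\alpha$.

\begin{theo}\label{theo:bad}
There is $\lambda\in(0,\eta)$ such that the number of cylinders in $\B$ of
length at most $L$ is $O(L^{2-2\lambda})$.
\end{theo}

We may assume that $\B$ is non-empty. The value of $\lambda$ is then given
by~\eqref{eq:lambda}.

\subsection{The period map}
For $z\in\HH$, let $X_z$ be $X$ with the complex structure given by the
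coordinate $s-zt$, and let $T_z=X_z/H$. A cylinder $C$ with holonomy vector
$(s_C,t_C)$ has modulus (height over circumference)
\[m_C(z)=\Area(C)\,\frac{\Im z}{|s_C-zt_C|^2}\]
in $X_z$. Thus $-\log m_C$ is a Busemann function. Each $\phi\in\A$ is a
biholomorphism $X_z\to X_{\phi z}$, and $m_{\phi C}(\phi z)=m_C(z)$.

Let $\omega_z$ be the holomorphic $1$-form on $T_z$ with period $1$ on
$\alpha$. Complete $\alpha$ to a basis $(\alpha,\beta)$ which is positive for
the complex orientation, and put
\[\tau(z)=\int_\beta\omega_z,\qquad u=\Im\tau,\qquad V=|\nabla\log u|^2.\]
The Beltrami coefficient of $T_z$ relative to $T_i$ is $(i-z)/(i+z)$ times a
fixed one. Normalized solutions of the Beltrami equation depend holomorphically
on such a parameter~\cite{AB}, so $\tau\colon\HH\to\HH$ is holomorphic. Hence
$u$ is positive and harmonic, and
\begin{equation}\label{eq:logu}
\Delta\log u=-V.
\end{equation}

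The function $\sqrt V=|\tau'|\Im z/\Im\tau$ is the hyperbolic norm of $d\tau$,
so $V\le1$ by the Schwarz--Pick lemma. Each $\phi\in\A$ descends to a
biholomorphism $T_z\to T_{\phi z}$ whose action on homology does not depend on
$z$. Therefore $\tau\circ\phi=M\circ\tau$ for some $M\in\PSL(2,\Z)$, and
\emph{$V$ descends to $Y$}. Let $\kappa$ be its mean over $Y$.

\begin{lemm}\label{lemm:modulus}
If $C\in\B$, then $m_C\le|H|\,u$ on $\HH$. In particular, $\kappa>0$.
\end{lemm}

\begin{proof}
Pull back the metric $|\omega_z|$ to a conformal metric $\rho$ on $X_z$. Its
area is $|H|\,u(z)$. Identify $C$ conformally with $\R/\Z\times(0,m_C(z))$.
The period of $\omega_z$ along the projection of each horizontal circle is a
non-zero integer, so on each circle $\int\rho^2\ge(\int\rho)^2\ge1$.
Integrating over the height gives the inequality. Since $m_C$ is unbounded,
$u$ is not constant, and so $\kappa>0$.
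\end{proof}

\subsection{A supersolution}
Define
\begin{equation}\label{eq:lambda}
\lambda=\frac{\eta\,\kappa}{2(\kappa+2)}\in(0,\eta).
\end{equation}

\begin{lemm}\label{lemm:super}
There is a smooth $\Gamma$-invariant function $\chi>0$ on $\HH$ such that
$\psi=u^{1/4}\chi^{1/2}$ satisfies $\Delta\psi\le-\lambda\psi$.
\end{lemm}

\begin{proof}
Integrate on $Y$ against the area normalized to have mass one. Let
$f\in C_c^\infty(Y)$ and $f_0=f-\bar f$. As $V\le1$, we have
$\kappa\bar f^2=\int V(f-f_0)^2\le2\int(f_0^2+Vf^2)$. Together with
\eqref{eq:poincare} and $\eta\le1/4$, this gives
\[\int f^2=\bar f^2+\int f_0^2\le\frac{\kappa+2}{\kappa}\int(f_0^2+Vf^2)
\le\frac1{2\lambda}\int\Bigl(|\nabla f|^2+\frac V4f^2\Bigr).\]
By Theorem~\ref{theo:positive}, there is $\chi>0$ on $Y$ with
$\Delta\chi=(V/4-2\lambda)\chi$. Lift it to $\HH$, and write
$\xi=\nabla\log u$ and $\zeta=\nabla\log\chi$. Using \eqref{eq:logu} and
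$\Delta\psi/\psi=\Delta\log\psi+|\nabla\log\psi|^2$, we get
\[\frac{\Delta\psi}{\psi}
=-\frac{|\xi|^2}4+\frac12\Bigl(\frac{|\xi|^2}4-2\lambda-|\zeta|^2\Bigr)
+\Bigl|\frac\xi4+\frac\zeta2\Bigr|^2
=-\lambda-\Bigl|\frac\xi4-\frac\zeta2\Bigr|^2.\qedhere\]
\end{proof}

\begin{lemm}\label{lemm:growth}
As $r\to\infty$, we have $\int_{B(i,r)}\psi=O(e^{(1-\lambda)r})$.
\end{lemm}

\begin{proof}
Let $I(r)$ be the mean of $\psi$ on $\partial B(i,r)$. By Green's formula,
\[2\pi\sinh(r)\,I'(r)=\int_{B(i,r)}\Delta\psi\le-\lambda\int_{B(i,r)}\psi.\]
Thus $I$ is decreasing, and so the last integral is at least
$2\pi(\cosh r-1)I(r)$. It follows that $I'/I\le-\lambda\tanh(r/2)$, whence
$I(r)\le I(0)\cosh(r/2)^{-2\lambda}$. Now multiply by $2\pi\sinh r$ and
integrate.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:bad}}
It suffices to count the cylinders of $\B$ in a single orbit $\A C_0$. We
convert lengths into hyperbolic distances as in \cite[\S3]{Pa2}, where the
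idea is credited to F.~Dal'Bo. If $C=\phi C_0$, then $\phi i$ lies on the
horocycle $\{m_C=m_{C_0}(i)\}$, whose distance from $i$ is
\[\Bigl|\log\frac{m_{C_0}(i)}{m_C(i)}\Bigr|
=2\Bigl|\log\frac{\ell(C)}{\ell(C_0)}\Bigr|.\]
Fix $g\in\A$ preserving $C_0$ and having parabolic derivative. The points
$\phi g^ni$, $n\in\Z$, are evenly spaced along this horocycle, with a spacing
independent of $C$. So if $\ell(C)\le L$, we can choose $\phi_C\in\A$ with
$\phi_CC_0=C$ such that the disc $D_C=\phi_CB(i,1)$ lies in
$B(i,2\log L+r_0)$, where $r_0$ is a constant. The elements $\phi_C$ are
distinct and $\A$ acts properly discontinuously, so these discs overlap with
bounded multiplicity.

Suppose that $C\in\B$. On $D_C$, Lemma~\ref{lemm:modulus} gives
$u\ge|H|^{-1}\inf_{B(i,1)}m_{C_0}$, and invariance gives
$\chi\ge\inf_{B(i,1)}\chi$. Hence $\int_{D_C}\psi$ has a positive lower bound
independent of $C$. By Lemma~\ref{lemm:growth}, the number of such cylinders
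of length at most $L$ is
\[O\Bigl(\int_{B(i,\,2\log L+r_0)}\psi\Bigr)=O(L^{2-2\lambda}).
\pushQED{\qed}\qedhere\popQED\]

\section{Application to Veech wind-tree billiards}\label{sect:vwtb}

Let $\Pi$ be a Veech wind-tree billiard, and let $\A$ be adapted to the group
$G$ of \S\ref{sect:wtm}. A cylinder is \emph{good} if its core curve projects
to zero in both $H_1(T_h,\Z)$ and $H_1(T_v,\Z)$. Good cylinders satisfy
$h=v=0$. The other cylinders with $h=v=0$ are \emph{bad}.

\subsection{Good cylinders}

\begin{lemm}\label{lemm:exists}
There is a good cylinder.
\end{lemm}

\begin{proof}
It is enough to find a closed regular geodesic in $W$ which separates $p_1$
from $p_2,p_3,p_4$. Indeed, the disc it bounds on the side of $p_1$ contains
at most one branch point of each of the covers $T_h\to W$ and $T_v\to W$. The
preimages of this disc are unions of disjoint discs, so any lift of the
geodesic to $X$ lies in a good cylinder.

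Let $\Sigma$ be the set of cone points of $W$. For this proof, replace $\A$ by
the finite index subgroup fixing $\Sigma$ pointwise. Its action on $W$ factors
through $\Gamma$, since a conformal map of the sphere with three fixed points
is trivial. Regard $p_3$ as the point at infinity. An element of $\Gamma$ then
defines a pure braid on $\Sigma'=\Sigma\setminus\{p_3\}$, up to full twists
(see \cite[Chapter~9]{FM}). The linking number $\lk_{pq}$ of two strands is a
homomorphism on pure braids. On a Dehn twist it equals $1$ if the curve
encloses both $p$ and $q$, and $0$ otherwise. The differences
$\lk_{pq}-\lk_{p'q'}$ vanish on the full twist, so they define homomorphisms
$\Gamma\to\Z$.

Let $g_1,\dots,g_k\in\Gamma$ represent the positively oriented loops around
the cusps of $Y$. As $X$ has a vertical cylinder, around $x=1/2$, we may take
$g_1$ to fix the vertical direction. For some $n\ge1$, each $g_j^n$ is a
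product of non-zero powers of the Dehn twists in all the cylinders of $W$ in
its fixed direction. All these twists have the same handedness, because the
$g_j$ are conjugate in $\PSL(2,\R)$. Weight each of the core curves by the
absolute value of its exponent, and let $[p,q,\dots]$ be the total weight of
the curves enclosing all the listed points. The $g_j$ have sum zero in
$H_1(Y,\Z)$. Hence $[p,q]$ has the same value $\nu$ for all $p\ne q$ in
$\Sigma'$.

Write the cone angle at $q$ as $(2-e_q)\pi$, so that $e_{p_j}=1$. By
Gauss--Bonnet, the $e_q$ have sum $2$ on each side of a closed regular
geodesic, and sum $4$ in all. For $p=p_1$ or $p_4$, the other points inside a
curve enclosing $p$ therefore have $\sum e_q=1$, and
\[[p]=\sum_{q\in\Sigma'\setminus\{p\}}e_q\,[p,q]=2\nu.\]
It follows that
\[[p_1]-[p_1,p_2]-[p_1,p_4]+[p_1,p_2,p_4]
=[p_4]-[p_4,p_2]-[p_1,p_4]+[p_1,p_2,p_4].\]
The left side is the weight of the curves separating $p_1$ from $p_2,p_3,p_4$.
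The right side is the weight of those separating $p_4$ from $p_1,p_2,p_3$. It
is positive, since the vertical geodesics next to the edge $p_4p_5$ enclose
exactly $p_4$ and $p_5$.
\end{proof}

\begin{prop}\label{prop:good}
The number of good cylinders of length at most $L$ is
$c(\Pi)L^2+O(L^{2-2\eta})$, with $c(\Pi)>0$.
\end{prop}

\begin{proof}
As $\A$ acts on both tori, the good cylinders form a union of $\A$-orbits.
There are finitely many of these, and at least one by
Lemma~\ref{lemm:exists}. Holonomy maps each of them onto an orbit $\Gamma w$
as in Theorem~\ref{theo:lattice}. The fibres are finite and, by equivariance,
of equal size. Apply that theorem and sum over the orbits.
\end{proof}

\subsection{Bad cylinders and proof of Theorem~\ref{theo:main}}
Let $\alpha_h$ generate the kernel of $h$ on $H_1(T_h,\Z)$, and $\alpha_v$
that of $v$ on $H_1(T_v,\Z)$. These classes are primitive. The core curve of a
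bad cylinder projects to a non-zero multiple of $\alpha_h$ in $T_h$, or to a
non-zero multiple of $\alpha_v$ in $T_v$. Apply Theorem~\ref{theo:bad} to both
tori, and let $\lambda$ be the smaller of the two constants. There are then
$O(L^{2-2\lambda})$ bad cylinders of length at most $L$. Since
$0<\lambda<\eta\le1/4$, Proposition~\ref{prop:good} yields
\[N(\Pi,L)=c(\Pi)L^2+O(L^{2-2\lambda}).\]
This is Theorem~\ref{theo:main}, with $\delta(\Pi)=1-\lambda$.\qed

\begin{rema}
One may prefer to count each billiard family once, rather than once for each
of its unfoldings. Outside the two coordinate directions, this gives a
cylinder the weight $1/2$ if $\iota$ preserves it, and $1/4$ otherwise. That
condition is $\A$-invariant, so only the value of $c(\Pi)>0$ changes.
\end{rema}

\section{Explicit estimate for squares of side $1/2$}\label{sect:example}

\begin{proof}[Proof of Theorem~\ref{theo:example}]
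Here every horizontal or vertical cylinder of $X$ has circumference $1$ and
height $1/2$. Twisting once in all horizontal cylinders, or in all vertical
ones, gives affine maps which commute with $G$ and have derivatives
$\begin{psmallmatrix}1&2\\0&1\end{psmallmatrix}$ and
$\begin{psmallmatrix}1&0\\2&1\end{psmallmatrix}$. They generate an adapted
group for which $\Gamma$ is the principal congruence group of level $2$. Thus
$\Area(Y)=2\pi$, and $\eta=1/4$ because this group has no eigenvalue in
$(0,1/4)$~\cite{Hu}.

By symmetry, it remains to bound $\kappa$ for $T_h$. The horizontal cylinders
project in $T_h$ to a disc and to an essential annulus of modulus $1/2$. The
vertical ones project to two essential annuli, of moduli $1/2$ and $1$. So the
two generators act on $H_1(T_h,\Z)$ as the $n$-th power of a Dehn twist, with
$n=1$ and $n=1+2=3$ respectively. They are loops around two different cusps of
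$Y$. Near each of these cusps, in a suitable homology basis, $e^{2\pi i\tau}$
is a bounded holomorphic function with winding number $n$. Hence $j\circ\tau$,
where $j$ is the modular invariant, has poles of orders $1$ and $3$ there.

Now $\int_YV$ is the area, counted with multiplicity, of the image of $Y$ in
the modular surface, which has area $\pi/3$. This integral is finite, so
Picard's theorem shows that $j\circ\tau$ is meromorphic at the third cusp as
well. Its degree is at least $4$, and so $\kappa\ge(4\pi/3)/(2\pi)=2/3$. By
\eqref{eq:lambda},
\[\lambda\ge\frac14\cdot\frac{2/3}{2(2/3+2)}=\frac1{32}.\qedhere\]
\end{proof}

\begin{rema}
The function $\psi$ is invariant under the stabilizer of $\pm\alpha$ in $\A$,
which is commensurable with Pardo's group $\Gamma_{bad}$. By
Lemma~\ref{lemm:growth}, the critical exponent of that group is at most
$1-\lambda$. So the bound $31/32$ also applies to the particular exponent
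estimated in~\cite{Pa2}.
\end{rema}

\end{document}
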